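\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=.85in]{geometry}
\usepackage{hyperref}

\providecommand{\norm}[1]{\left\Vert#1\right\Vert}
\def\p{\partial}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\K{\mathcal{K}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\diverge}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[Contact and rotary inertia]{Finite time contact for a viscous fluid beneath an elastic beam with rotary inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a two-dimensional layer of viscous incompressible fluid that adheres to a flat rigid wall below and to an elastic beam above. It is known that an Euler--Bernoulli beam, damped or not, never reaches the wall. We show that this no-contact principle fails once the rotary inertia of the beam is retained. For every positive value of the rotary inertia we construct finite energy weak solutions, with interface of class $C^{1,\theta}$ for any $1/2<\theta<3/5$, that touch the wall at one point in finite time. No external force acts, and we determine the rate at which the gap closes. The proof tests the equations one frequency at a time against divergence-free liftings. This shows that the fluid is too weak to disturb certain focusing waves on the beam, and these waves pump the fluid out of the gap.
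\end{abstract}

\maketitle

\section{Introduction}

\subsection{The fluid-beam equations}

Consider a viscous incompressible fluid in a horizontally periodic channel whose lid is an elastic beam that moves vertically. We write $\T=\R/\mathbb Z$, identified with $[-1/2,1/2]$. If $h(x,t)>0$ is the height of the beam, then the fluid occupies
\[
\Omega(t)=\{(x,y)\in\T\times\R \mid 0<y<h(x,t)\}.
\]
The velocity $u$, the pressure $p$, and the height $h$ satisfy
\begin{equation}\label{system}
\begin{cases}
\rho_f(u_t+u\cdot\nabla u)+\nabla p=\mu\Delta u,\quad \diverge u=0&\text{in }\Omega(t)\\
u=0&\text{on }\{y=0\}\\
u=h_te_2&\text{on }\{y=h\}\\
\rho h_{tt}-\delta h_{xxtt}+\alpha h_{xxxx}-\beta h_{xx}-\gamma h_{xxt}=e_2\cdot(pI-\mu\mathbb Du)(-h_x,1)&\text{on }\{y=h\},
\end{cases}
\end{equation}
where $\mathbb Du=\nabla u+\nabla u^T$. The constants $\rho_f,\mu>0$ are the density and viscosity of the fluid. The beam has density $\rho>0$, bending stiffness $\alpha>0$, tension $\beta\ge0$, damping $\gamma\ge0$, and rotary inertia $\delta\ge0$. The case $\delta=0$ is the Euler--Bernoulli beam, and the case $\delta>0$ is the Rayleigh beam.

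\subsection{Energy, dissipation, and contact}

Regular solutions of \eqref{system} conserve $\int_\T h$ and obey $\frac{d}{dt}E+D=0$, where
\[
E=\frac12\int_{\Omega(t)}\rho_f|u|^2+\frac12\int_\T\left(\rho h_t^2+\delta h_{xt}^2+\alpha h_{xx}^2+\beta h_x^2\right),\qquad
D=\mu\int_{\Omega(t)}|\nabla u|^2+\gamma\int_\T h_{xt}^2 .
\]
The energy does not keep $h$ away from zero. For this reason the weak solutions of Chambolle-Desjardins-Esteban-Grandmont \cite{CDEG} and Grandmont \cite{G} were constructed only up to a possible contact, and Casanova-Grandmont-Hillairet \cite{CGH} developed a weak formulation that accommodates one. The basic question is whether contact actually happens.

For rigid bodies the answer depends on the regularity of the boundary. Hillairet \cite{H} showed that a disc cannot reach a wall. G\'erard-Varet and Hillairet \cite{GVH} showed that a body with tip $|x|^{1+\theta}$, falling vertically, can reach it if and only if $\theta<1/2$. A beam of finite energy lies in $H^2\subset C^{1,1/2}$, on the safe side of this threshold. In \cite{GH}, Grandmont-Hillairet proved that there is indeed no contact when $\delta=0$ and $\gamma>0$. For $\delta=\gamma=0$, Schwarzacher-Su \cite{SS} proved regularity up to contact, and Liu \cite{L} recently proved that contact does not occur. Liu's lower bound for $h$ depends on the data only through $E$, $\int h$, and $\int h^{-1}$. Conditional no-contact results for other models are in \cite{BR,BKLM}, and Tawri-Ward \cite{TW} produced contact for a driven channel with Navier slip conditions.

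For $\delta>0$, Grandmont-Hillairet-Lequeurre \cite{GHL} constructed local strong solutions. To our knowledge the contact question has remained open in this case, and no example of unforced contact is known for a beam under no-slip conditions. One might expect rotary inertia to help, since it bounds $h_t$ in $H^1$, which is the purpose that the damping serves in \cite{GH}. We show that it has the opposite effect, as the following table records.
\begin{displaymath}
\begin{array}{|c|c|c|}
\hline
&\gamma>0&\gamma=0\\ \hline
\delta=0\ \textnormal{(strong solutions)}&\textnormal{No contact \cite{GH}}&\textnormal{No contact \cite{L}}\\ \hline
\delta>0\ \textnormal{(finite energy solutions)}&\textnormal{Contact occurs}&\textnormal{Contact occurs}\\ \hline
\end{array}
\end{displaymath}

\subsection{The effect of rotary inertia}

Our starting point is the work of Tice-Zbarsky \cite{TZ} on linearized viscous surface waves. They test the equations at frequency $\xi$ against a divergence-free lifting of the surface mode with vertical profile $\sinh(|\xi|y)/\sinh(|\xi|\ell)$, where $\ell$ is the depth. Their decay rates show that at high frequencies the fluid acts as a friction of order one.

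For the beam this formally gives, up to constants,
\[
(\rho+\delta\xi^2)\hat h_{tt}+(\mu|\xi|+\gamma\xi^2)\hat h_t+\alpha\xi^4\hat h=0 .
\]
If $\delta=0$, the decay rate is unbounded as $|\xi|\to\infty$, and singularities of the beam are smoothed. If $\delta>0$, the rate is bounded, and singularities travel with speed $\sqrt{\alpha/\delta}$. The weakness of the damping in the linear problem with rotary inertia was studied by Avalos-Bucci \cite{AB}.

We can therefore hope to send waves of ever finer scale toward a chosen point. To make this work, we replace $\ell$ in the lifting of \cite{TZ} by the unknown height $h(x,t)$, and we combine it with the cubic lubrication profile used in \cite{GVH,GH}. The resulting test functions give estimates at every frequency, with explicit dependence on the closing gap.

\subsection{Main results and discussion}

From now on $\delta>0$. After rescaling time and mass we may assume $\alpha=\delta=1$. The other parameters are arbitrary and fixed.

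Our main result is Theorem \ref{thm:contact}. Let $3/2<b<8/5$. We give finite energy data at time $-T$, symmetric about $x=0$, such that every symmetric weak solution satisfies
\begin{equation}\label{rate}
h(x,t)\asymp|t|^{b+4\nu}+x^2(|t|+|x|)^{b-2}\quad\text{for }-T\le t<0,
\end{equation}
where $\nu>0$ is small and explicit. Such solutions exist by Theorem \ref{thm:exist}. Thus the beam touches the wall at time $0$, and only at $x=0$. The initial height is smooth except at two points, and $h$ remains bounded in $C^{1,b-1}$. The conclusion is stable under small symmetric perturbations of the beam data in $H^3\times H^2$, and under bounded symmetric changes of the fluid velocity. In Theorem \ref{thm:smooth} we deduce that no lower bound like that of \cite{L} can hold for $\delta>0$, even for smooth data.

The mechanism differs from the collision of a rough body. Pushing a tip $|x|^b$ with $b>3/2$ onto the wall requires an infinite impulse, so the total force on the tip must essentially vanish. This constraint is a differential equation for the gap, driven by the waves on the beam. A standing wave with a single frequency produces no drift, in line with Purcell's scallop theorem \cite{P}. We show in Theorem \ref{thm:drift} that a suitable wave with two frequencies does close the gap on average, much as Taylor's waving sheet \cite{T} produces a mean flow. We then focus infinitely many rescaled copies of this wave at one point in space-time.

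Our examples have finite energy but are not strong solutions in the sense of \cite{GHL}. We do not know whether smooth data can lead to exact contact, and we do not claim that the bound $b<8/5$ is optimal.

\section{Preliminaries}

This section fixes our notation and the notion of solution.

\subsection{Fourier transform}

We write $\norm{\cdot}$ for the $L^2$ norm on $\T$ or on $\Omega(t)$. For $N\in\{1,2,4,\dots\}$ let $P_N$ be the projection onto the modes $e^{2\pi i\xi x}$ with $N\le|\xi|<2N$. We use Bernstein's inequality $\norm{P_Ng}_{L^\infty}\le CN^{1/2}\norm{P_Ng}$. We also use the standard fact that if $\norm{P_Ng}_{L^\infty}\le N^{-s}$ for all $N$, with $s>0$ not an integer, then $g-\int g$ is bounded in $C^s(\T)$ by a constant depending only on $s$.

\subsection{Function spaces and weak forms}

Let $\nabla^\perp=(\p_y,-\p_x)$ and $\chi(s)=3s^2-2s^3$. We write velocity fields as $u=\nabla^\perp\psi$ with $\psi=0$ on $\{y=0\}$. The flux $q=\psi(x,h)=\int_0^hu_1\,dy$ then satisfies $h_t=-q_x$. A configuration is \emph{symmetric} if $h$ is even and $\psi$ is odd in $x$. In this case $q=-\int_0^xh_t$.

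\emph{Symmetric data} at time $t_0$ consist of even functions $h_0\in H^2(\T)$ and $h_1\in H^1(\T)$, with $h_0>0$ and $\int h_1=0$, and a field $u_0=\nabla^\perp\psi_0\in L^2(\Omega(t_0))$ with $\psi_0$ odd and $\psi_0(x,h_0)=-\int_0^xh_1$. We write $E_0$ for their energy.

A \emph{test pair} $(w,d)$ consists of a function $d\in L^2_tH^2\cap H^1_tH^1$ and a divergence-free field $w$ such that $w,\nabla w,w_t$ are square integrable on the space-time fluid domain, $w=0$ on $\{y=0\}$, and $w=de_2$ on $\{y=h\}$. We set
\[
\F(w;t)=-\Big[\rho_f\int_{\Omega}u\cdot w\Big]_{t_0}^t+\int_{t_0}^t\int_\Omega\big(\rho_fu\cdot(w_t+u\cdot\nabla w)-\mu\nabla u:\nabla w\big).
\]

A \emph{weak solution} on $[t_0,t_1]$ is a pair $(u,h)$ with the following properties. The height $h\in L^\infty_tH^2$ is positive, and $h_t$ is weakly continuous in $H^1$. The velocity $u\in L^\infty_tL^2\cap L^2_tH^1$ is divergence-free and satisfies the boundary conditions in \eqref{system}. For every $t$ we have $E(t)+\int_{t_0}^tD\le E_0$, and for every test pair
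\begin{equation}\label{weak}
\Big[\int_\T\rho h_td+h_{xt}d_x\Big]_{t_0}^t+\int_{t_0}^t\int_\T\big(h_{xx}d_{xx}+\beta h_xd_x+\gamma h_{xt}d_x-\rho h_td_t-h_{xt}d_{xt}\big)=\F(w;t),
\end{equation}
where the values at $t_0$ are the data. This is the usual formulation. The symmetrized gradient is absent because $\int\nabla u:\nabla w^T=0$ when $u_1,w_1\in H^1_0$. A weak solution on $[t_0,T^*)$ is \emph{maximal} if either $T^*=\infty$ or $\min h(\cdot,t)\to0$ as $t\to T^*$.

\subsection{Some useful estimates}

If $E_0+\int h_0\le M$, then with $C=C(M)$,
\begin{equation}\label{energy}
\norm{h}_{H^2}+\norm{h_t}_{H^1}+\norm{u}+\int_{t_0}^t\norm{\nabla u}^2\le C.
\end{equation}
In particular $h$, $h_x$, $h_t$, and $q$ are bounded. We also have
\begin{equation}\label{poincare}
\norm{u/h}\le\norm{\nabla u}\quad\text{and}\quad\norm{u}_{L^4}^2\le C(1+\norm{\nabla u}).
\end{equation}
The first bound is the Poincar\'e inequality on vertical segments. For the second, extend $u$ by $h_te_2$ above the beam and apply Ladyzhenskaya's inequality in a fixed periodic strip. None of these constants depends on $\min h$.

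\section{Analysis at a fixed frequency}

Throughout this section $(u,h)$ is a symmetric weak solution on $[t_0,t_1]\subset[-1,0]$ such that
\begin{equation}\label{hyp}
E_0+\int_\T h_0\le M\quad\text{and}\quad x^2\le Mh(x,t).
\end{equation}
Constants depend only on $M$ and the parameters in \eqref{system}. The smallness of the gap enters through
\[
\K(t)=1+\int_\T\Big(\frac{x^2}{h^3}+\frac1h\Big)dx\quad\text{and}\quad\mathcal L(t)=1+\int_\T\Big(\frac{x^2h_x^2}{h^3}+\frac1h\Big)dx.
\]

\subsection{Lifting of boundary modes}

Given a smooth even function $d(x,t)$ of mean zero and $N\ge0$, we set
\begin{equation}\label{lift}
\Psi=-\int_0^xd,\qquad w=\nabla^\perp\big(\Psi\,\chi(\sigma)\big),\qquad\sigma=\frac{\sinh(Ny)}{\sinh(Nh(x,t))},
\end{equation}
with $\sigma=y/h$ if $N=0$. Since $\chi(0)=\chi'(0)=\chi'(1)=0$ and $\chi(1)=1$, we have $w=0$ at the bottom and $w=de_2$ at the top.

Write $n=N+1/h$ and $k=e^{-N(h-y)}$. We have $\sigma\le k$, $\cosh(Ny)/\cosh(Nh)\le2k$, and $N\coth(Nh)\le n$. Regarding $\sigma$ as a function of $y$ and $h$, we deduce that $|\p_y^i\p_h^j\chi(\sigma)|\le Cn^{i+j}k$ for $i+j\le2$. Since $h_x$ and $h_t$ are bounded, the chain rule gives
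\begin{equation}\label{pointwise}
\begin{split}
|w|&\le C\big(n|\Psi|+|d|\big)k,\\
|\nabla w|&\le C\big(n^2|\Psi|+n|d|+|d_x|+n|\Psi||h_{xx}|\big)k,\\
|w_t|&\le C\big(n^2|\Psi|+n|d|+n|\Psi_t|+|d_t|+n|\Psi||h_{xt}|\big)k.
\end{split}
\end{equation}
In particular $(w,d)$ is a test pair. We also note that $\int_0^hk^2\,dy\le2/n$.

\begin{lem}\label{lem:lift}
Suppose that $d=P_Nd$ and $\norm{d}+N^{-1}\norm{d_t}\le1$ at all times. Then the lifting \eqref{lift} satisfies
\[
|\F(w;t)|\le CN^{1/2}\Big(1+\int_{t_0}^t\K\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Since $\Psi$ is odd, it has mean zero, and so $\Psi=P_N\Psi$. Hence $N\norm{\Psi}+\norm{\Psi_t}\le C$. Bernstein's inequality gives $|d|+|\Psi_t|\le CN^{1/2}$ and $|\Psi|\le C\min\{N^{1/2}|x|,N^{-1/2}\}$. By \eqref{hyp} we then have $n\Psi^2\le CN$.

We square \eqref{pointwise}, integrate in $y$, and use \eqref{energy} for $h_{xx}$ and $h_{xt}$. This gives
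\begin{align*}
\norm{w}^2&\le C\int_\T\Big(n\Psi^2+\frac{d^2}n\Big)\le CN,\\
\norm{\nabla w}^2+\norm{w_t}^2&\le C\int_\T\Big(n^3\Psi^2+n(d^2+\Psi_t^2)+\frac{d_x^2+d_t^2}{n}\Big)+C\sup_x n\Psi^2\le CN\K.
\end{align*}
By \eqref{energy} and \eqref{poincare},
\[
|\F(w;t)|\le CN^{1/2}+CN^{1/2}\int_{t_0}^t(1+\norm{\nabla u})\K^{1/2},
\]
and the result follows from the Cauchy-Schwarz inequality and \eqref{energy}.
\end{proof}

\subsection{Deviation from free waves}

We now show that the beam follows a free wave, up to an error that is half a derivative smoother than the energy class.

\begin{thm}\label{thm:freq}
Let $f\in H^2(\T)$, and set
\begin{equation}\label{free}
H(x,t)=e^{-\gamma t/2}\big(f(t+x)+f(t-x)\big),\qquad r=h-H.
\end{equation}
Then $\E_N=\norm{P_Nr_t}^2+N^2\norm{P_Nr}^2$ satisfies
\[
\E_N(t)\le C\E_N(t_0)+CN^{-3}\Big(1+\int_{t_0}^t\K\Big).
\]
\end{thm}

\begin{proof}
Let $R=e^{\gamma t/2}r$ and $Y^2=\norm{P_NR_t}^2+N^2\norm{P_NR}^2$. Then $Y^2\asymp\E_N$. Fix $t$, and let $Z$ solve $Z_{tt}=Z_{xx}$ with $Z=P_NR_t$ and $Z_t=-N^2P_NR$ at time $t$. Then $Z$ is even, $Z=P_NZ$, and $\norm{Z}+N^{-1}\norm{Z_t}\le CY(t)$ at all times.

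Let $z(\cdot,s)=e^{\gamma s/2}Z(\cdot,s)$ and $d=(\rho-\p_x^2)^{-1}z$, so that $\norm{d}+N^{-1}\norm{d_t}\le CN^{-2}Y(t)$. In terms of $z$, the left side of \eqref{weak} is
\[
\Big[\int_\T h_tz\Big]_{t_0}^t+\int_{t_0}^t\int_\T\big(h_xz_x-h_tz_t+\gamma h_tz\big)-\int_{t_0}^t\int_\T\big((\beta-\rho)h_{xx}+\gamma\rho h_t\big)d .
\]
We integrate the middle term by parts and use $z_{tt}-\gamma z_t-z_{xx}=-\gamma^2z/4$. The terms at the endpoints combine into $\int(\tilde h_tZ-\tilde hZ_t)$, where $\tilde h=e^{\gamma t/2}h$. Since $e^{\gamma t/2}H$ solves the wave equation, we may replace $\tilde h$ by $R$. Thus, with $w$ given by \eqref{lift},
\[
\Big[\int_\T R_tZ-RZ_t\Big]_{t_0}^t=\F(w;t)+\int_{t_0}^t\int_\T\Big(\frac{\gamma^2}4(\rho h-h_{xx})+(\beta-\rho)h_{xx}+\gamma\rho h_t\Big)d .
\]
The bracket equals $Y(t)^2$ at time $t$ and is at most $CY(t_0)Y(t)$ in size at time $t_0$. The last integral is at most $CN^{-2}Y(t)$ by \eqref{energy}. Lemma \ref{lem:lift} bounds $|\F(w;t)|$ by $CN^{-3/2}Y(t)(1+\int\K)^{1/2}$. Dividing by $Y(t)$ completes the proof.
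\end{proof}

\subsection{The total force}

Let $I=[-1/4,1/4]$. In lubrication theory the force on the beam near $x=0$ is $12\mu\int_Ixq/h^3$. We next show that this force is small after integration in time.

\begin{thm}\label{thm:force}
For every $A\in C^1([t_0,t])$,
\[
\left|\int_{t_0}^tA\int_I\frac{xq}{h^3}\right|\le C\sup|A|+C\int_{t_0}^t|\dot A|+C\Big(\int_{t_0}^tA^2\mathcal L\Big)^{1/2}.
\]
\end{thm}

\begin{proof}
Fix a smooth odd function $\Psi$ on $\T$ with $\Psi=x$ on $I$. Let $d=-\Psi_x$, $\varphi=\Psi\chi(y/h)$, and $w=\nabla^\perp\varphi$. This is \eqref{lift} with $N=0$. We use $(Aw,Ad)$ in \eqref{weak}.

By \eqref{hyp} and \eqref{pointwise} we have $\norm{w}\le C$ and $\norm{hw_t}\le C$. Also $|\nabla w|\le Ch^{-2}+C|xh_{xx}|/h$, and the last function is bounded in $L^2(\Omega)$. Hence \eqref{poincare} gives
\[
\Big|\int_\Omega u\cdot w\Big|\le C\quad\text{and}\quad\Big|\int_\Omega u\cdot(w_t+u\cdot\nabla w)\Big|\le C(1+\norm{\nabla u}^2).
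\]
By \eqref{energy}, every term in \eqref{weak} other than the viscous one is therefore bounded by $C\sup|A|+C\int|\dot A|$.

For the viscous term we write $\nabla u:\nabla w=\psi_{yy}\varphi_{yy}+2\psi_{xy}\varphi_{xy}+\psi_{xx}\varphi_{xx}$. Since $\psi_y=u_1$ vanishes at $y=0$ and $y=h$,
\[
\int_0^h\psi_{yy}\varphi_{yy}\,dy=\frac{\Psi}{h^2}\int_0^h\psi_{yy}\Big(6-\frac{12y}h\Big)dy=\frac{12q\Psi}{h^3}.
\]
This is bounded for $x\notin I$ by \eqref{hyp}. Finally,
\[
|\varphi_{xy}|+|\varphi_{xx}|\le C\Big(\frac1h+\frac{|xh_x|}{h^2}+\frac{|xh_{xx}|}h\Big),
\]
and the right side has $L^2(\Omega)$ norm at most $C\mathcal L^{1/2}$. The remaining terms thus contribute at most $C\int|A|\norm{\nabla u}\mathcal L^{1/2}$, and we conclude using \eqref{energy}.
\end{proof}

\section{The reduced problem for the gap}

In this section we compute how the gap moves when the beam is a free wave and the total force vanishes. No fluid estimates are involved. Given a function $f$ of one variable, we define
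\begin{equation}\label{defs}
A(t)=f''(t),\quad S(x,t)=f(t+x)+f(t-x)-2f(t),\quad m(x,t)=\int_0^xS_t ,
\end{equation}
and for $e>0$,
\begin{equation}\label{G}
G(x,t,e)=\frac{\dot Ax^2}{(e+S)^2}-\frac{2Ax(xS_t-m)}{(e+S)^3}.
\end{equation}
We will see in \eqref{Jdot} that $\int G\,dx$ is the rate of change of $A\int x^2h^{-2}dx$ for such a motion with gap $e$.

These quantities depend only on $f''$. Indeed, for $x>0$,
\begin{equation}\label{Sformula}
S=\int_{-x}^x(x-|z|)f''(t+z)\,dz,\quad S_x=\int_{-x}^xf''(t+z)\,dz,\quad S_t=\int_0^x\big(f''(t+z)-f''(t-z)\big)dz.
\end{equation}
Direct computation gives $m_t=S_x-2Ax$ and
\begin{equation}\label{B}
G=\p_x\Big(\frac{\dot Ax^3}{3(e+S)^2}\Big)+\frac{2xB}{(e+S)^3},\qquad\text{where }B=\frac13\dot Ax^2S_x-A(xS_t-m).
\end{equation}
If $f$ is smooth near $t$, then $S_x=2Ax+O(x^3)$ and $xS_t-m=\frac23\dot Ax^3+O(x^5)$. Hence $B=O(x^5)$, with a constant controlled by the $C^3$ norm of $f''$ near $t$.

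\subsection{Drift produced by a periodic wave}

First let $f''=a$ be smooth, positive, and $2\pi$-periodic, and let $x$ range over $\R$. Then $S\asymp x^2$ and $|B|\le C\min\{|x|^5,|x|^3\}$. By \eqref{B} and dominated convergence, $\int_\R G\,dx$ converges boundedly as $e\to0$ to the continuous periodic function
\[
\mathcal R(t)=\int_\R\frac{2xB}{S^3}\,dx .
\]
We write $\langle\cdot\rangle$ for the average over a period in $t$.

\begin{thm}\label{thm:drift}
Let $a(t)=1+\varsigma(\cos t+\sin2t)$. If $\varsigma>0$ is sufficiently small, then $\Lambda:=\langle\mathcal R\rangle>0$.
\end{thm}

\begin{proof}
Fix $e>0$ and write $g=e+S$. All integrals are over $\R$. They converge, and there are no boundary terms, because $g\asymp e+x^2$, $|S_x|+|S_t|\le C|x|$, and $|m|\le Cx^2$. We have
\[
\int G=\p_t\Big(A\int\frac{x^2}{g^2}\Big)+2A\int\frac{xm}{g^3}.
\]
On the other hand, since $S_t=m_x$ and $S_x=m_t+2Ax$,
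\[
\p_t\int\frac1g=-\int\frac{m_x}{g^2}=-2\int\frac{mS_x}{g^3}=-2\int\frac{mm_t}{g^3}-4A\int\frac{xm}{g^3}.
\]
We combine these identities, average in $t$, and integrate by parts first in $t$ and then in $x$:
\[
\Big\langle\int G\Big\rangle=-\Big\langle\int\frac{mm_t}{g^3}\Big\rangle=-\frac32\Big\langle\int\frac{m^2m_x}{g^4}\Big\rangle=-2\Big\langle\int\frac{m^3S_x}{g^5}\Big\rangle .
\]
For our choice of $a$,
\[
m=\varsigma\Big(-2(x-\sin x)\sin t+\frac12(2x-\sin2x)\cos2t\Big).
\]
In particular $|m|\le C\varsigma\min\{|x|^3,|x|\}$, so we may let $e\to0$. Since $\langle\sin^2t\cos2t\rangle=-1/4$ and the other cubic averages vanish,
\[
\langle m^3\rangle=-\frac32\varsigma^3(x-\sin x)^2(2x-\sin2x).
\]
By \eqref{Sformula}, $S_x/S^5=2x^{-9}(1+O(\varsigma))$ uniformly. Therefore
\[
\Lambda=6\varsigma^3\int_\R\frac{(x-\sin x)^2(2x-\sin2x)}{x^9}\,dx+O(\varsigma^4).
\]
The integrand is positive, and the theorem follows.
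\end{proof}

We fix such a function $a$ for the rest of the paper, together with the corresponding $\mathcal R$ and $\Lambda$.

\subsection{A focusing wave}\label{sec:focus}

Fix $3/2<b<8/5$ and set
\[
\kappa=\min\Big\{4-\frac{5b}2,\ b-\frac32\Big\}>0,\qquad\nu=\frac\kappa{30},\qquad\vartheta(s)=\frac{|s|^{-\nu}}\nu .
\]
From now on $f$ is a fixed even function on $\T$ that is smooth and positive away from $0$ and satisfies
\begin{equation}\label{f}
f(0)=f'(0)=0,\qquad f''(s)=|s|^{b-2}a(\vartheta(s))\quad\text{for }0<|s|\le1/3 .
\end{equation}
Then $f\in H^2\cap C^{1,b-1}$. The functions $A,S,m,G,B$ now refer to this $f$.

For $t<0$ we write
\[
\tau=|t|,\qquad\varrho=\tau+|x|,\qquad\lambda=\tau^{1+\nu}.
\]
Since $\dot\vartheta(t)=1/\lambda$, the quantity $\lambda$ is the local wavelength. For small $\tau$ and all $x\in\T$,
\begin{equation}\label{Sbounds}
A\asymp\tau^{b-2},\quad|\dot A|\le C\tau^{b-3-\nu},\quad S\asymp x^2\varrho^{b-2},\quad|S_x|+|S_t|\le C|x|\varrho^{b-2}.
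\end{equation}
For $x\in I$ this follows from \eqref{Sformula}. For $x\notin I$ it follows by continuity, since $S(x,0)=2f(x)>0$.

We will measure the gap by means of
\[
j(t,e)=A\int_I\frac{x^2\,dx}{(e+S)^2}\quad\text{and}\quad J_*(t)=\frac{\Lambda}{b-1+2\nu}\,\tau^{1-b-2\nu}.
\]
The function $j$ is decreasing in $e$. Splitting the integral at $|x|=\tau$ and using \eqref{Sbounds} gives $j(t,e)\asymp(e\tau^{b-2})^{-1/2}$ for $0<e\le\tau^b$. In particular $j(t,\tau^b)\le C\tau^{1-b}$, which is much smaller than $J_*$. Hence for small $\tau$,
\begin{equation}\label{gap}
j(t,e)\asymp J_*(t)\quad\text{implies}\quad e\asymp\tau^{b+4\nu}.
\end{equation}

\begin{lem}\label{lem:focus}
As $\tau\to0$, uniformly for $0<e\le\tau^{b+3\nu}$,
\[
\tau^{b+2\nu}\int_IG(x,t,e)\,dx-\mathcal R(\vartheta(t))\to0 .
\]
\end{lem}

\begin{proof}
We use \eqref{B}. The boundary term contributes at most $C\tau^{b+2\nu}|\dot A|\le C\tau^{2b-3+\nu}$, which tends to zero.

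For $|x|\ge\lambda$, \eqref{Sbounds} gives $|xB|/S^3\le C\tau^{b-3-\nu}x^{-2}\varrho^{4-2b}$. Since $b>3/2$, for every $L\ge1$ we obtain
\[
\tau^{b+2\nu}\int_{I\cap\{|x|\ge L\lambda\}}\frac{|xB|}{S^3}\,dx\le C\Big(\frac1L+\tau^\nu\Big).
\]

On $|x|\le L\lambda$ we substitute $x=\lambda x'$. Then $\tau^{b+2\nu}\int2xB(e+S)^{-3}dx$ becomes the same integral over $|x'|\le L$, formed at time $0$ with $f''$ replaced by
\[
a_\tau(s)=\tau^{2-b}f''(t+\lambda s)
\]
and $e$ replaced by $e\tau^{-b-2\nu}\le\tau^\nu$. By \eqref{f}, $a_\tau-a(\vartheta(t)+\cdot)\to0$ in $C^3([-L,L])$. The rescaled integrands are uniformly bounded, because $B=O(x^5)$. Along any sequence for which $\vartheta(t)$ converges modulo $2\pi$, dominated convergence shows that the integral tends to the part of $\mathcal R$ over $|x'|\le L$. Letting $L\to\infty$ proves the lemma.
\end{proof}

\section{The contact problem}

We now return to the full system. Let $f$ be as in Section \ref{sec:focus}, and let $H$ be the free wave \eqref{free}. For small $T>0$ define $\epsilon_0>0$ by $j(-T,\epsilon_0)=J_*(-T)$. Then $\epsilon_0\asymp T^{b+4\nu}$ by \eqref{gap}. Our reference data at time $t_0=-T$ are
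\begin{equation}\label{data}
h_0^*=\epsilon_0+e^{\gamma T/2}S(\cdot,-T),\qquad h_1^*=H_t(\cdot,-T)-\int_\T H_t(\cdot,-T),\qquad u_0^*=\nabla^\perp\Big(-\chi\Big(\frac y{h_0^*}\Big)\int_0^xh_1^*\Big).
\end{equation}
These are symmetric data, and $h_0^*$ is smooth except at $x=\pm T$. Their energy is bounded independently of $T$, since $f\in H^2$ and $x^2\le Ch_0^*$.

\subsection{Contact in finite time}

\begin{thm}\label{thm:contact}
Let $3/2<b<8/5$ and $M_0>0$. There exists $T_0>0$ with the following property. Suppose that $0<T\le T_0$, and that $(h_0,h_1,u_0)$ are symmetric data at time $-T$ with
\begin{equation}\label{near}
\norm{h_0-h_0^*}_{H^3}+\norm{h_1-h_1^*}_{H^2}\le T^2\quad\text{and}\quad\norm{u_0}\le M_0 .
\end{equation}
Then every maximal symmetric weak solution with these data has $T^*=0$ and satisfies \eqref{rate}. Moreover, $h(\cdot,t)$ is bounded in $C^{1,b-1}(\T)$ and converges uniformly as $t\to0$ to a function comparable to $|x|^b$.
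\end{thm}

\begin{proof}
Constants in this proof are independent of $T$, the data, and the solution. We write $o(1)$ for quantities that tend to zero as $T\to0$ with the same uniformity. Define
\[
\epsilon(t)=h(0,t),\qquad\bar h=\epsilon+S,\qquad\eta=h-\bar h,\qquad J(t)=A\int_I\frac{x^2}{h^2}\,dx .
\]
At $t=-T$ we have $|\eta|\le CTS$ and $\epsilon=\epsilon_0+O(T^2)$. Since $b+4\nu<2$, it follows that $J(-T)=(1+o(1))J_*(-T)$.

Suppose that $t_1<\min\{T^*,0\}$ and that on $[-T,t_1]$,
\begin{equation}\label{boot}
|\eta|\le\tfrac12\bar h\quad\text{and}\quad\tfrac12J_*\le J\le2J_* .
\end{equation}
We will show that then $|\eta|\le o(1)\bar h$ and $J=(1+o(1))J_*$ on this interval.

\emph{Step 1: the size of the gap.} By \eqref{boot}, $j(t,\epsilon)\asymp J\asymp J_*$. Then \eqref{gap} and \eqref{Sbounds} give
\begin{equation}\label{size}
\epsilon\asymp\tau^{b+4\nu},\qquad h\asymp\bar h,\qquad x^2\le Ch,\qquad h^{-1}\le C\tau^{-4\nu}\varrho^{-b}.
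\end{equation}
Thus \eqref{hyp} holds, and $\K\le C\tau^{3-3b-12\nu}$. Set $\zeta=2-b-\kappa+6\nu\in(0,1)$. Since $\kappa\le4-5b/2$,
\[
1+\int_{-T}^t\K\le C\tau^{4-3b-12\nu}\le C\tau^{-2\zeta}.
\]

\emph{Step 2: the shape of the beam.} Let $r=h-H$. By \eqref{data} and \eqref{near}, $\E_N(-T)\le CT^4N^{-4}$. Theorem \ref{thm:freq} then yields
\begin{equation}\label{blocks}
\norm{P_Nr_t}+N\norm{P_Nr}\le CN^{-3/2}\tau^{-\zeta}.
\end{equation}
We claim that
\begin{equation}\label{blocks2}
\norm{P_Nr}\le CN^{-3/2}\min\{T,1/N\}^{1-\zeta}.
\end{equation}
If $\tau\ge1/N$, this follows from \eqref{blocks}. Otherwise we integrate the bound for $P_Nr_t$ in \eqref{blocks} starting from the time $-\min\{T,1/N\}$. At that time \eqref{blocks2} holds, either by the previous case or by the initial bound.

By \eqref{blocks2} and Bernstein's inequality, $r-\int r$ is bounded in $C^{2-\zeta}$ and is at most $CT^{1-\zeta}$ in size. By \eqref{blocks}, the $C^{1-\nu}$ seminorm of $r_t$ is at most $C\tau^{-\zeta}$. Since $r$ is even, $r_x(0,t)=0$. Hence $\tilde r=r-r(0,t)$ satisfies
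\[
|\tilde r|\le C\min\{|x|^{2-\zeta},T^{1-\zeta}\},\qquad|\tilde r_x|\le C|x|^{1-\zeta},\qquad|\tilde r_t|\le C\tau^{-\zeta}|x|^{1-\nu}.
\]
Now $\eta=(e^{-\gamma t/2}-1)S+\tilde r$ and $2-\zeta=b+\kappa-6\nu$. Using \eqref{Sbounds} and $\varrho\ge\tau$, we find that
\begin{equation}\label{eta}
|\eta|\le C\tau^{-6\nu}\varrho^{b+\kappa},\qquad|\eta_t|\le C\tau^{-\zeta-\nu}\varrho,\qquad|h_x|\le C\varrho^{b-1}.
\end{equation}

We can now improve the first bound in \eqref{boot}. The first term of $\eta$ is at most $CT\bar h$ in size. For $|x|\le\tau$ we have $|\tilde r|/\bar h\le C\tau^{\kappa-10\nu}$. For $|x|\ge\tau$ we have $\bar h\ge c|x|^b$, so
\[
|\tilde r|/\bar h\le C\min\{|x|^{\kappa-6\nu},T^{1-\zeta}|x|^{-b}\}.
\]
Both bounds are $o(1)$, and so $|\eta|\le o(1)\bar h$.

\emph{Step 3: the equation for the gap.} Since $q=-\int_0^xh_t$, the velocity $\dot\epsilon$ of the tip cancels in the expression
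\[
xh_t+q=xS_t-m+x\eta_t-\int_0^x\eta_t .
\]
Differentiating $J$ therefore gives, for almost every $t$,
\begin{equation}\label{Jdot}
\dot J=2A\int_I\frac{xq}{h^3}+\int_I\left(\frac{\dot Ax^2}{h^2}-\frac{2Ax}{h^3}\Big(xS_t-m+x\eta_t-\int_0^x\eta_t\Big)\right).
\end{equation}

Consider the first term. By \eqref{size} and \eqref{eta}, $\mathcal L\le C\tau^{1-b-12\nu}$. Theorem \ref{thm:force} and \eqref{Sbounds} imply that
\[
\left|\int_{-T}^tA\int_I\frac{xq}{h^3}\right|\le C\tau^{b-2-\nu}+C\tau^{(b-2)/2-6\nu}\le C\tau^{1-b},
\]
where we used $2b-3\ge\nu$ and $3b/2-2\ge6\nu$.

The second term of \eqref{Jdot} differs from $\int_IG(x,t,\epsilon)\,dx$ by at most
\[
C\int_I\left(\frac{|\dot A|x^2|\eta|}{\bar h^3}+\frac{Ax^2\varrho^{b-1}|\eta|}{\bar h^4}+\frac{Ax^2\tau^{-\zeta-\nu}\varrho}{\bar h^3}\right)dx .
\]
By \eqref{Sbounds}, \eqref{size}, and \eqref{eta}, this is bounded by
\[
C\int_I\left(\tau^{b-3-19\nu}\varrho^{2-2b+\kappa}+\tau^{b-2-22\nu}\varrho^{1-2b+\kappa}+\tau^{b-2-\zeta-13\nu}\varrho^{3-3b}\right)dx .
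\]
Each power of $\varrho$ is less than $-1$, because $\kappa<2b-3$. The total is thus at most $C\tau^{-b+\kappa-22\nu}\le C\tau^{-b}$. We conclude that
\begin{equation}\label{Jint}
J(t)-J(-T)=\int_{-T}^t\int_IG(x,s,\epsilon(s))\,dx\,ds+O(\tau^{1-b}).
\end{equation}

\emph{Step 4: averaging.} By \eqref{size}, $\epsilon\le\tau^{b+3\nu}$ if $T$ is small. Lemma \ref{lem:focus} then shows that the inner integral in \eqref{Jint} equals $|s|^{-b-2\nu}(\mathcal R(\vartheta(s))+o(1))$.

Let $U$ be a periodic antiderivative of $\mathcal R-\Lambda$. Since $\dot\vartheta=|s|^{-1-\nu}$, integration by parts gives
\[
\int_{-T}^t|s|^{-b-2\nu}\big(\mathcal R(\vartheta(s))-\Lambda\big)ds=\int_{-T}^t|s|^{1-b-\nu}\frac d{ds}U(\vartheta(s))\,ds=O(\tau^{1-b-\nu}).
\]
We also have $\dot J_*=\Lambda\tau^{-b-2\nu}$ and $\tau^{1-b}+\tau^{1-b-\nu}=o(1)J_*$. Therefore
\[
J(t)-J(-T)=J_*(t)-J_*(-T)+o(1)J_*(t).
\]
Since $J_*$ is increasing and $J(-T)=(1+o(1))J_*(-T)$, we obtain $J=(1+o(1))J_*$.

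\emph{Step 5: conclusion.} If $T_0$ is small, then both bounds in \eqref{boot} have been strictly improved. By continuity they hold on all of $[-T,\min\{T^*,0\})$. Then \eqref{size} and \eqref{Sbounds} give \eqref{rate} on this interval.

The lower bound in \eqref{rate} rules out $T^*<0$. The upper bound shows that $h(0,t)\to0$ as $t\to0$, so $T^*=0$. Since $h_t$ is bounded, $h$ has a uniform limit at $t=0$, and this limit is comparable to $|x|^b$ by \eqref{rate}. Finally, $h=H+r$ is bounded in $C^{1,b-1}$, because $f\in C^{1,b-1}$ and $2-\zeta>b$.
\end{proof}

\begin{remark}
The data \eqref{data} satisfy \eqref{near} if $M_0$ is large, and Theorem \ref{thm:exist} provides a maximal symmetric weak solution for them. Extending this solution independently of a second horizontal variable gives contact along a line for the three-dimensional Navier-Stokes equations beneath a Kirchhoff plate with rotary inertia.
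\end{remark}

\subsection{Smooth data}

Theorem \ref{thm:contact} also limits what can be proved about smooth solutions.

\begin{thm}\label{thm:smooth}
There exist $T,M,c>0$ with the following property. For every $\varepsilon>0$ there are $C^\infty$ symmetric data with $E_0+\int h_0\le M$ and $\min h_0\ge c$ such that no symmetric weak solution with these data satisfies $h\ge\varepsilon$ on $[-T,0]$.
\end{thm}

\begin{proof}
Fix $T$ so that Theorem \ref{thm:contact} applies to \eqref{data}. Let $h_0^i$ and $h_1^i$ be even mollifications of $h_0^*$ and $h_1^*$, and define $u_0^i$ from them by the formula in \eqref{data}. These data are smooth and satisfy the stated bounds with $M$ and $c$ independent of $i$.

Suppose that each has a symmetric weak solution with $h\ge\varepsilon$ on $[-T,0]$. By part (2) of Theorem \ref{thm:exist}, so do the data \eqref{data}. By part (1) we may continue this solution to a maximal one. It has $T^*>0$, which contradicts Theorem \ref{thm:contact}.
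\end{proof}

\appendix

\section{Existence of weak solutions}

The following result is of a standard type, compare \cite{CDEG,G}. We include a proof since we need it with rotary inertia and within the symmetric class.

\begin{thm}\label{thm:exist}
\begin{enumerate}
\item For all symmetric data there exists a maximal symmetric weak solution.
\item Let $(u^i,h^i)$ be symmetric weak solutions on $[t_0,t_1]$ with $h^i\ge\underline h>0$. Suppose that their data converge in $H^2\times H^1\times L^2$, with the velocities extended by zero. Then the limiting data have a symmetric weak solution on $[t_0,t_1]$ with $h\ge\underline h$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: flattening.} Let $Q=\T\times(0,1)$, and suppose that $h\ge\underline h$ and $\norm{h}_{H^2}\le R$. As in Beale \cite{B}, we use a Poisson extension:
\[
\Theta(x,s)=s\,e^{-\varepsilon(1-s)|\p_x|}h(x).
\]
Then $\Theta_s\ge\underline h-C\varepsilon R\ge\underline h/2$ if $\varepsilon=\varepsilon(\underline h,R)$ is small. Hence $(x,s)\mapsto(x,\Theta)$ maps $Q$ diffeomorphically onto the fluid domain.

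The map $h\mapsto\Theta$ is bounded from $H^\ell(\T)$ to $H^{\ell+1/2}(Q)$. Under \eqref{energy}, the functions $\nabla\Theta$ and $\Theta_t$ are therefore bounded, and $\nabla^2\Theta$ and $\nabla\Theta_t$ are bounded in $L^4(Q)$. By the chain rule and the embedding $H^1\subset L^4$, the pullback $\hat\varphi=\varphi(x,\Theta)$ preserves $H^1$, $H^2$, and $L^2_tH^2\cap H^1_tH^1$, with uniform bounds.

Test pairs thus correspond to functions $\hat\varphi=\Psi(x,t)\chi(s)+\hat\xi$, where $d=-\Psi_x$ and $\hat\xi\in L^2_tH^2_0\cap H^1_tH^1_0$. For a symmetric solution it suffices to consider odd $\hat\varphi$, since every term in \eqref{weak} vanishes for even $\hat\varphi$.

Let $X$ be the space of odd functions in $H^1(Q)$ that vanish at $s=0$ and have trace in $H^2(\T)$ at $s=1$. Twice the kinetic energy of the fluid and the beam defines an inner product $\mathcal M_h$ on $X$, which is uniformly equivalent to the natural one. Let $V_i$ be spanned by the products of $\sin(2\pi lx)$, $1\le l\le i$, with $\chi(s)$ and with $s^{l'+2}(1-s)^2$, $0\le l'\le i$. The union of the $V_i$ is dense in $X$, and the union of the spaces $C^1([t_0,t_1];V_i)$ is dense in the class of odd test functions.

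\emph{Step 2: Galerkin approximation.} We seek $\hat\psi^i\in C^1([t_0,t_1];V_i)$, with $h^i=h_0-\int_{t_0}^t\p_x\hat\psi^i(\cdot,1)$, such that \eqref{weak} holds for all $\hat\varphi\in V_i$. The initial value is the $\mathcal M_{h_0}$-orthogonal projection of $\hat\psi_0$ onto $V_i$. Since $h^i-h_0$ lies in a finite dimensional space, this is a system of ordinary differential equations with smooth coefficients and positive definite mass matrix.

By the product rule, \eqref{weak} also holds for $\hat\varphi\in C^1([t_0,t_1];V_i)$. Taking $\hat\varphi=\hat\psi^i$ and using the Reynolds transport theorem gives the energy inequality. In particular $|h^i_t|\le C_1=C_1(E_0)$. The approximations therefore exist up to $t_1=t_0+\min h_0/(2C_1)$ and satisfy $h^i\ge\underline h:=\min h_0/2$.

\emph{Step 3: compactness.} This step applies both to the Galerkin approximations and to the sequence in part (2). By \eqref{energy}, $\hat\psi^i$ is bounded in $L^\infty_tX\cap L^2_tH^2(Q)$. Along a subsequence, $h^i\to h$ in $C_tH^\ell$ for every $\ell<2$, and hence $\Theta^i\to\Theta$ in $C_t(C^1\cap H^2)$.

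For each fixed $\hat\varphi\in\bigcup V_l$, \eqref{weak} shows that the functions $t\mapsto\mathcal M_{h^i}(\hat\psi^i,\hat\varphi)$ are equicontinuous. After passing to a further subsequence, they converge uniformly for all such $\hat\varphi$. It follows that $\hat\psi^i(t)\rightharpoonup\hat\psi(t)$ in $X$ for every $t$, and that $\hat\psi$ is weakly continuous. By compactness and dominated convergence, $\hat\psi^i\to\hat\psi$ in $L^2_tL^2$. By interpolation the convergence also holds in $L^2_tH^1$.

Now pull back all fields to $Q$, and fix $\hat\varphi\in C^1([t_0,t_1];V_l)$ with associated fields $w^i$. Then $u^i$, $w^i$, and $\nabla w^i$ converge strongly in $L^2_tL^2$. The fields $\nabla u^i$, $u^i\otimes u^i$, and $w^i_t$ converge weakly in the same space. We may thus pass to the limit in \eqref{weak} for every $t$, and then extend it to all test pairs by density. The energy inequality follows from weak lower semicontinuity. This proves part (2), as well as existence on $[t_0,t_1]$.

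\emph{Step 4: continuation.} The state at time $t_1$ constitutes symmetric data with energy at most $E_0$. We may therefore repeat the construction and concatenate the solutions. Each step has length $\min h/(2C_1)$, with $h$ evaluated at the start of the step. If these lengths have a finite sum, then $\min h\to0$, since $h_t$ is bounded. This proves part (1).
\end{proof}

\end{document}
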